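\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cantor}[theorem]{Cantor Lemma}
\newtheorem{chain}[theorem]{Chain Lemma}
\newtheorem{qothm}[theorem]{Quasi-order Theorem}
\newtheorem{obthm}[theorem]{Obstruction Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{facts}[theorem]{Facts}

\newcommand{\A}{\mathbf A}
\newcommand{\C}{\mathbf C}
\newcommand{\MB}{\mathbf M}
\newcommand{\MT}{\mathbb M}
\newcommand{\X}{\mathbb X}
\newcommand{\CA}{\mathscr A}
\newcommand{\CR}{\mathscr R}
\newcommand{\CU}{\mathscr U}
\newcommand{\T}{\mathscr T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ca}[1]{\operatorname{Rel}_{\mathrm{ca}}(#1)}
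\newcommand{\ISP}[1]{\mathsf{ISP}(#1)}
\newcommand{\IScP}[1]{\mathsf{IS_cP}^{+}(#1)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{New-from-old full dualities without standardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The New-from-old Theorem of Davey, Pitkethly and Willard transfers a full
duality from one alter ego of a finite algebra to another, provided the first
is standard. For algebras in congruence-distributive varieties, we remove the
standardness hypothesis and obtain a necessary and sufficient condition. It
adds to the finite-level conditions one definability requirement for each
compatible quasi-order on a subalgebra. We then show that no such theorem
holds for all finite algebras. We construct a fully dualisable finite algebra
that has two full dualities whose meet is not full, and for which it is
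undecidable whether a finite-level full duality of finite type is full.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about recognising the alter egos that fully dualise a finite
algebra, once one such alter ego is known. We solve this problem for all
algebras in congruence-distributive varieties, and we prove that it is
algorithmically unsolvable in general.

After recalling the background in Section~\ref{sec:prelim}, we illustrate our
new condition on the three-element lattice in Section~\ref{sec:three}. Our
first theorem is proved in Sections~\ref{sec:nec}--\ref{sec:suf}, and is
stated and applied in Section~\ref{sec:thm}. The second theorem occupies
Sections~\ref{sec:alg}--\ref{sec:obs}, which depend only on
Section~\ref{sec:prelim}.

\subsection*{The setting}

An alter ego $\MT$ of a finite algebra $\MB$ sets up a dual adjunction between
the quasivariety $\ISP\MB$ and the topological quasivariety $\IScP\MT$;
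see Clark and Davey~\cite{CD}. It \emph{fully dualises} $\MB$ if the adjunction
is a dual equivalence. One algebra can have essentially different full
dualities (Clark, Davey and Willard~\cite{CDW}). Even for a fully dualisable
algebra, a duality that is full on the finite objects need not be full (Davey,
Haviar and Willard~\cite{DHW}).

The closest earlier result is the New-from-old Theorem of Davey, Pitkethly and
Willard~\cite[8.1]{DPW:new}. Suppose that $\MT_1$ fully dualises $\MB$. They
give three conditions, called (hm), (op) and (ax), that hold exactly when a
second alter ego $\MT_2$ fully dualises $\MB$ at the finite level. To reach the
infinite level, they assume that $\MT_1$ is \emph{standard}~\cite{CDHPT}: every
Boolean topological model of its universal Horn theory belongs to
$\IScP{\MT_1}$.

\subsection*{The problem}

Standardness fails already for Priestley duality (Stralka~\cite{Stralka}).
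Moreover, when it holds, every finite-level full duality based on $\MB$ is
full~\cite[8.3]{DPW:new}. So the New-from-old Theorem cannot separate the full
dualities from the finite-level ones in any case where these differ. We ask for
a fourth condition that, together with (hm), (op) and (ax), characterises full
duality with no standardness assumption.

\subsection*{Results}

\subsubsection*{An exact transfer theorem}

Let $\theta$ be a compatible quasi-order on a subalgebra $\C$ of~$\MB$, and let
$f_1,\dots,f_m$ be all the homomorphisms from $\C$ to $\MB$. Define the
$2m$-ary compatible relation
\[
\theta^*:=\bigl\{\,(f_1(c),\dots,f_m(c),f_1(c'),\dots,f_m(c'))\bigm|
(c,c')\in\theta\,\bigr\}.
\]
There are only finitely many of these relations, and they supply the fourth
condition (Theorem~\ref{thm:qo}):
\begin{itemize}
\item[]
{\itshape Assume that $\MB$ generates a congruence-distributive variety and is
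fully dualised by $\MT_1$. Then $\MT_2$ fully dualises $\MB$ if and only if it
satisfies \textup{(hm)}, \textup{(op)} and \textup{(ax)} and every relation
$\theta^*$ is conjunct-atomic definable from~$\MT_2$.}
\end{itemize}
This applies to every finite lattice-based algebra. It shows that such an
algebra has a smallest full duality, and it determines exactly when all its
finite-level full dualities lift. Earlier answers in non-standard cases concern
particular algebras, such as the bounded distributive lattices, for which every
full duality is strong~\cite{DHW,DHN}.

\subsubsection*{No such theorem holds in general}

One would like to delete the assumption of congruence distributivity, perhaps
at the cost of a longer list of relations. We show that no list of relations
will do, and nor will any effectively verifiable condition
(Theorem~\ref{thm:obs}):
\begin{itemize}
\item[]
{\itshape There is a finite algebra $\MB$ with two fully dualising alter egos
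of finite type whose meet does not fully dualise $\MB$. For the same $\MB$,
there is a computable family of alter egos of finite type, all full at the
finite level, such that the set of those that fully dualise $\MB$ is not
recursively enumerable.}
\end{itemize}
The full dualities always form an up-set in the lattice of finite-level full
dualities~\cite[5.5]{DPW:lattice}. Thus this up-set is a principal filter in
the congruence-distributive case, but in general it need not even be a filter.

\subsubsection*{Sources of the methods}

Our failures of fullness are built on the Cantor chain and its gaps, an idea
that goes back to~\cite{Stralka}; compare~\cite{CDHPT,DHW}. The relations $r_X$
of Section~\ref{sec:suf} are a concrete form of the sharp functor
of~\cite{DPW:new}. That section also uses theorems of Barto, Kozik and
Willard~\cite{BKW}, Simon~\cite{Simon}, and Gyenizse and Mar\'oti~\cite{GM}.
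Encoding the contractibility of a loop in a finite agreement problem, as we do
in Section~\ref{sec:obs}, is an idea from distributed computing due to Gafni
and Koutsoupias~\cite{GK}.

\section{Preliminaries: Full dualities and the Cantor chain}\label{sec:prelim}

We follow the conventions of~\cite{DPW:new}. Let $\MB$ be a finite algebra and
let $\CA:=\ISP\MB$. A \emph{compatible relation} is a non-empty subalgebra $r$
of some $\MB^n$, and a \emph{compatible partial operation} is a homomorphism
$r\to\MB$. An \emph{alter ego} $\MT=\langle M;H,R,\T\rangle$ consists of
compatible partial operations, compatible relations and the discrete topology.
It has \emph{finite type} if $H\cup R$ is finite. Substructures are always
induced and closed under the partial operations.

For $\A\in\CA$, the set $D(\A):=\hom(\A,\MB)$ forms a closed substructure of
$\MT^A$. For $\X\in\IScP\MT$, the morphisms $\X\to\MT$ form an algebra
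$E(\X)\in\CA$. We use evaluation to regard $\A$ as a subalgebra of $ED(\A)$,
and $\X$ as a closed substructure of $DE(\X)$. Then $\MT$ \emph{dualises} $\MB$
if always $\A=ED(\A)$, and \emph{fully dualises} $\MB$ if also always
$\X=DE(\X)$. Restricting to finite objects gives the \emph{finite-level}
notions. We regard a tuple $x\in D(\A)^n$ as a homomorphism $\A\to\MB^n$. So
$x$ satisfies a relation $r$ in $\MT^A$ precisely when $x(A)\subseteq r$.

Let $\ca\MT$ be the set of non-empty relations definable in $\MT$ by a
conjunction of atomic formul\ae. A compatible relation $r$ is
\emph{hom-minimal} if $D(r)$ consists of projections. For any compatible $r$,
appending the members of $D(r)$ as new coordinates gives a hom-minimal
relation. The alter ego $\MT$ is \emph{operationally rich} at $r$ if each
member of $D(r)$ extends to a partial term function of $\MT$. An alter ego
$\MT'$ is a \emph{structural reduct} of $\MT$ if its partial operations extend
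to partial term functions of $\MT$, and their domains and its relations belong
to $\ca\MT$. Up to equivalence, this quasi-order makes the alter egos into a
complete lattice. Its top $\MT_\Omega$ carries all compatible relations and
partial operations.

The conditions of \cite[6.1, 7.5]{DPW:new} on
$\MT_2=\langle M;H_2,R_2,\T\rangle$, relative to $\MT_1$, are these:
\begin{enumerate}
\item[(hm)] $\ca{\MT_2}$ contains all hom-minimal relations;
\item[(op)] $\MT_2$ is operationally rich at the relations in $R_2$ and at the
domains of the operations in $H_2$;
\item[(ax)] for each $\phi$ in a fixed pure basis for the universal Horn theory
of $\MT_1$, either the conclusion of $\phi$ is in the language of $\MT_2$, or
$\MT_2$ is operationally rich at the relation defined by the premise of the
translation $\phi^\natural$.
\end{enumerate}
We use them only through part~(3) below, so the syntactic details of (ax) will
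not be needed.

\begin{facts}\label{facts}\
\begin{enumerate}
\item $\MT$ fully dualises $\MB$ at the finite level if and only if $\ca\MT$
contains all hom-minimal relations and $\MT$ is operationally rich at all
members of $\ca\MT$ \cite[4.3]{DPW:lattice}.
\item These alter egos form a complete sublattice $\mathcal F_\MB$ of the
lattice of alter egos, with least element denoted by $\MT_\alpha$
\cite[5.5]{DPW:lattice}.
\item If $\MT_1\in\mathcal F_\MB$, then $\MT_2\in\mathcal F_\MB$ if and only if
(hm), (op) and (ax) hold \cite[3.7, 7.6, 8.1]{DPW:new}.
\item If $\MB$ is dualisable, then each alter ego that dualises $\MB$ at the
finite level dualises $\MB$; see \cite[3.6]{DPW:new}.
\item If $\MB$ has a near-unanimity term, then it generates a
congruence-distributive variety and is fully dualised by $\MT_\Omega$
\cite[3.3.8]{CD}. Conversely, a dualisable algebra in a congruence-distributive
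variety has a near-unanimity term~\cite{DHM}.
\end{enumerate}
\end{facts}

Let $K:=\{0,1\}^{\mathbb N}$, with the product topology and the lexicographic
order. A \emph{gap} is a covering pair $\gamma=(\gamma^-,\gamma^+)$ of $K$. The
ends of gaps are dense in~$K$, and between any two gaps there are infinitely
many others. A continuous map from $K$ to a finite set is a step function with
finitely many jumps, each at a gap.

Given a compatible quasi-order $\theta$ on $\C\le\MB$, let
$\A_\theta\le\C^K$ consist of the continuous maps $a$ such that
$(a(p),a(q))\in\theta$ whenever $p\le q$. Each gap $\gamma$ gives a
homomorphism $e_\gamma\colon\A_\theta\to\theta$, namely
$e_\gamma(a):=(a(\gamma^-),a(\gamma^+))$.

\begin{cantor}\label{lem:cantor}
Assume that $\MT$ fully dualises $\MB$. Let $\X$ be a closed substructure of
$D(\A_\theta)$ that contains $h\circ e_\gamma$, for all $h\in D(\theta)$ and
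all gaps~$\gamma$. Then $\X=D(\A_\theta)$.
\end{cantor}
\begin{proof}
Let $e_p\colon\A_\theta\to\C$ be evaluation at $p\in K$. For $f\in D(\C)$, we
have $f\circ e_p\in X$ when $p$ is an end of a gap, and hence for all $p$.

Let $\alpha\in E(\X)$. By duality at $\C$, there is a unique $a(p)\in C$ with
$\alpha(f\circ e_p)=f(a(p))$ for all $f\in D(\C)$. The map $a\colon K\to C$ is
continuous. By duality at $\theta$, the morphism
$h\mapsto\alpha(h\circ e_\gamma)$ is evaluation at some element of $\theta$.
Taking $h$ to factor through a projection shows that this element is
$(a(\gamma^-),a(\gamma^+))$. Since $\theta$ is a quasi-order, we get
$a\in A_\theta$.

The map $\psi\colon\alpha\mapsto a$ is a homomorphism $E(\X)\to\A_\theta$, and
it sends evaluation at $a$ to $a$. Now let $y\in D(\A_\theta)$. By fullness,
$y\circ\psi$ is evaluation at some $x\in X$. So $y(a)=x(a)$ for all
$a\in A_\theta$, and therefore $y\in X$.
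\end{proof}

\section{Motivating example}\label{sec:three}

Let $\MB$ be the bounded chain $0<a<1$. Its endomorphisms $f$ and $g$ send $a$
to $0$ and to $1$, respectively. Consider the compatible partial operations
\[
\sigma\colon 00\mapsto0,\ 01\mapsto a,\ 11\mapsto1
\quad\text{and}\quad
h\colon 00\mapsto0,\ 0a\mapsto a,\ a1\mapsto a,\ 11\mapsto1.
\]
The alter ego $\MT_\sigma:=\langle M;f,g,\sigma,\T\rangle$ is equivalent to
$\MT_\Omega$ and fully dualises $\MB$. The alter ego
$\MT_h:=\langle M;f,g,h,\T\rangle$ does so only at the finite level;
see~\cite{DHW} and \cite[Section~4]{DPW:new}.

We can see the failure using the order $\theta$ on the subalgebra $\{0,1\}$.
The homomorphisms $\A_\theta\to\{0,1\}$ are the points of $K$, and so
$x\mapsto(f\circ x,g\circ x)$ identifies $D(\A_\theta)$ with
$\{\,(p,q)\in K^2\mid p\le q\,\}$. The operations become
\begin{gather*}
f(p,q)=(p,p),\qquad g(p,q)=(q,q),\\
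h\bigl((p,q),(q,r)\bigr)=(p,r),\qquad
\sigma\bigl((p,p),(q,q)\bigr)=(p,q)\quad\text{for }p\le q.
\end{gather*}
Let $X$ consist of the diagonal pairs and the gaps. This set is topologically
closed. It is closed under $f$, $g$ and $h$, since different gaps have no
common end. By the Cantor Lemma~\ref{lem:cantor}, the alter ego $\MT_h$ does
not fully dualise $\MB$.

What $\MT_h$ lacks is a way to pass from two related points $p\le q$ to the
element $(p,q)$ that witnesses their relationship. The operation $\sigma$ does
this, and its domain is exactly $\theta^*$. This suggests the following
condition on an alter ego $\MT_2$ of an arbitrary finite algebra $\MB$:
\begin{enumerate}
\item[(qo)] $\theta^*\in\ca{\MT_2}$, for every compatible quasi-order $\theta$
on a subalgebra of~$\MB$.
\end{enumerate}

\section{Proof of the Quasi-order Theorem: Necessity}\label{sec:nec}

\begin{lemma}\label{lem:nec}
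Assume that $\MB$ generates a congruence-distributive variety. If $\MT_2$
fully dualises $\MB$, then $\MT_2$ satisfies \textup{(qo)}.
\end{lemma}
\begin{proof}
Let $\theta$ be a compatible quasi-order on $\C\le\MB$. Let
$g_1,\dots,g_{2m}\in D(\theta)$ be the maps $f_i\circ\pi_1$ and
$f_i\circ\pi_2$, in the order used to define $\theta^*$, and let $V$ be the
substructure of $D(\theta)$ that they generate. We first show that
$V=D(\theta)$.

For each gap $\gamma$, let $\iota_\gamma\colon\theta\to\A_\theta$ send $(c,c')$
to the map with value $c$ up to $\gamma^-$ and value $c'$ from $\gamma^+$
onwards. Call $\gamma$ \emph{exceptional} for $x\in D(\A_\theta)$ if
$x\circ\iota_\gamma\notin V$. Let $X$ be the set of all $x$ with only finitely
many exceptional gaps. Each map $x\mapsto x\circ\iota_\gamma$ is a morphism, so
$X$ is closed under the partial operations of~$\MT_2$.

We claim that each $x\in X$ has at most $|M|$ exceptional gaps. Otherwise,
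choose $|M|+1$ of them, and choose a non-exceptional gap between each
consecutive pair. The chosen gaps cut $K$ into intervals. Let $\A'$ be the
subalgebra of $\A_\theta$ consisting of the maps that are constant on each
interval. Let $\eta_j$ be the kernel of evaluation on the $j$th interval, and
let $\kappa$ be the kernel of $x$ on $\A'$. By distributivity,
$\kappa=\bigwedge_j(\kappa\vee\eta_j)$. As $\kappa$ has at most $|M|$ classes,
fewer than $|M|$ of these meetands suffice. So the restriction of $x$ to $\A'$
depends on fewer than $|M|$ of the intervals. Hence one of the inner intervals
is not used. If $\gamma$ and $\delta$ are the gaps that bound it, then
$x\circ\iota_\gamma=x\circ\iota_\delta$. But exactly one of $\gamma$ and
$\delta$ is exceptional, a contradiction.

For a fixed gap, being exceptional is a clopen condition on $x$. So the claim
shows that $X$ is topologically closed. For gaps $\delta\ne\gamma$, the map
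$e_\gamma\circ\iota_\delta$ factors through a projection $\theta\to\C$. Thus
$X$ contains all the maps $h\circ e_\gamma$, and so $X=D(\A_\theta)$ by the
Cantor Lemma~\ref{lem:cantor}. Given $h\in D(\theta)$, the homomorphism
$x(a):=h(a(\min K),a(\max K))$ satisfies $x\circ\iota_\gamma=h$ for every gap
$\gamma$. Since $x\in X$, we get $h\in V$.

We now have, for each $h\in D(\theta)$, a term $t_h$ of $\MT_2$ with
$h=t_h(g_1,\dots,g_{2m})$. The relation
$\{\,(h(e))_{h\in D(\theta)}\mid e\in\theta\,\}$ is hom-minimal, and so is
defined by a conjunct-atomic formula $\Psi$. The conjunction of
$\Psi\bigl((t_h(\vec v))_h\bigr)$ with all the formul\ae\
$t_h(\vec v)=t_h(\vec v)$ and $v_j=t_{g_j}(\vec v)$ defines $\theta^*$.
\end{proof}

\section{Proof of the Quasi-order Theorem: Sufficiency}\label{sec:suf}

In this section, we assume that $\MB$ has a near-unanimity term of arity
$k+1\ge3$, and that $\MT_2\in\mathcal F_\MB$ satisfies (qo). We fix a non-empty
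$\X\in\IScP{\MT_2}$ and put $\A:=E(\X)$, so that $X\subseteq D(\A)$. Our aim is
to prove that $X=D(\A)$. We shall use four known theorems.

\begin{facts}\label{facts2}\
\begin{enumerate}
\item Each compatible relation on $\MB$ is determined by its projections onto
sets of at most $k$ coordinates (Baker and Pixley~\cite{BP}).
\item Let $\mathbb T$ be a finite structure, of finite relational signature,
with a near-unanimity polymorphism. There is a number $w$ such that, whenever a
finite structure $\mathbb Y$ has no homomorphism to $\mathbb T$, some finite
structure of width at most $w$ has a homomorphism to $\mathbb Y$ but none to
$\mathbb T$ (Barto, Kozik and Willard~\cite{BKW}). Here \emph{width at most
$w$} means that the structure is covered by a sequence of \emph{bags} of size
at most $w$, such that each related tuple lies in a bag and the bags containing
any given element are consecutive.
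\item For each finite semigroup, all non-empty words over it have factorisation
trees of bounded height (Simon~\cite{Simon}). In such a tree, the leaves are
the letters of the word, each inner node is the concatenation of its children,
and the children of a node with more than two children all have the same
idempotent product.
\item In a locally finite congruence-distributive variety, the lattice of
compatible quasi-orders of each algebra is distributive (Gyenizse and
Mar\'oti~\cite{GM}).
\end{enumerate}
\end{facts}

For each compatible relation $r\le\MB^n$, define
\[
r_X:=\{\,x\in X^n\mid x(A)\subseteq r\text{, and }h\circ x\in X
\text{ for all }h\in D(r)\,\}.
\]

\begin{lemma}\label{lem:rX}\
\begin{enumerate}
\item The set $r_X$ is closed in $X^n$.
\item If $f\colon r\to s$ is a homomorphism and $x\in r_X$, then
$f\circ x\in s_X$.
\item If $r\in\ca{\MT_2}$ and $x\in X^n$ satisfies $x(A)\subseteq r$, then
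$x\in r_X$.
\item Let $r$ be defined by a primitive positive formula in compatible
relations $s_j$. If $x$ satisfies that formula in $X$, with each $s_j$
interpreted as $(s_j)_X$, then $x\in r_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) are immediate, and (3) holds by operational richness. By~(2),
it is enough to prove (4) for a conjunction of atomic formul\ae\
$s_j(\vec v_j)$. Form $r'$ from $r$ by appending a coordinate $h(\vec v_j)$ for
each $j$ and each $h\in D(s_j)$. Then $r'$ is defined by a conjunction of
hom-minimal relations, so $r'\in\ca{\MT_2}$. By assumption, the corresponding
extension of $x$ has all its entries in $X$. It lies in $r'_X$ by~(3), and so
$x\in r_X$ by~(2).
\end{proof}

\begin{lemma}\label{lem:powers}
Let $\theta$ be a compatible quasi-order on $\C\le\MB^d$. If $z,z'\in C_X$ and
$(z(a),z'(a))\in\theta$ for all $a\in A$, then $(z,z')\in\theta_X$.
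\end{lemma}
\begin{proof}
Let $\theta_i$ be the transitive closure of the image of $\theta$ under the
$i$th projection $\pi_i$. This is a compatible quasi-order on
$\C_i:=\pi_i(\C)$, and its inverse image in $\C$ is $\theta\vee\ker\pi_i$. By
Facts~\ref{facts2}(4),
\[
\theta=\{\,(c,c')\in C^2\mid(c_i,c_i')\in\theta_i\text{ for all }i\,\}.
\]
For $f\in D(\C_i)$, the maps $f\circ z_i$ and $f\circ z_i'$ belong to $X$.
Together they map $A$ into $\theta_i^*$. So (qo) and
Lemma~\ref{lem:rX}(3),(2) give $(z_i,z_i')\in(\theta_i)_X$. Now apply
Lemma~\ref{lem:rX}(4).
\end{proof}

For a finite set $F\subseteq A$, write $y\sim_Fy'$ if the tuples $y$ and $y'$
agree on $F$. Fix an ultrafilter $\CU$ on the set of finite subsets of $A$ that
contains $\{\,F\mid a\in F\,\}$ for each $a\in A$. Limits and the phrase
`almost all' refer to $\CU$. Note that $y_F\sim_Fy_F'$ for almost all $F$
implies $\lim y_F=\lim y_F'$.

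An \emph{$F$-chain} in $X^d$ is a non-empty sequence of steps
$(\rho_j,y_j,y_j')$, for $1\le j\le m$, where
\[
\rho_j\le\MB^d\times\MB^d,\qquad(y_j,y_j')\in(\rho_j)_X,\qquad
y_j'\sim_Fy_{j+1}\quad(j<m).
\]
It goes from $y_1$ to $y_m'$, and its \emph{value} is the relational product
$\rho_1\circ\dots\circ\rho_m$. For each $a\in F$, the value contains
$(y_1(a),y_m'(a))$.

\begin{chain}\label{lem:chain}
Fix $d$ and $\rho\le\MB^d\times\MB^d$. Assume that, for almost all $F$, there
is an $F$-chain of value $\rho$ from $y_F$ to $y_F'$. Then
$(\lim y_F,\lim y_F')\in\rho_X$.
\end{chain}
\begin{proof}
Put $y:=\lim y_F$ and $y':=\lim y_F'$. The subuniverses of
$\MB^d\times\MB^d$ form a finite semigroup under relational product. By
Facts~\ref{facts2}(3), the chains have factorisation trees of bounded height,
and we use induction on the bound. If almost all the chains have one step, use
Lemma~\ref{lem:rX}(1). If almost all the roots have the same number of
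children, then we may assume that the value of the $j$th child is independent
of $F$. The result then follows from the inductive hypothesis and
Lemma~\ref{lem:rX}(4).

In the remaining case, the number of children tends to infinity. So $\rho$ is
idempotent and, for almost all $F$, every child has value $\rho$. The relation
$\rho_X$ is closed and transitive. For $j\ge1$, let $z_j$ be the limit of the
end of the $j$th child from the left, and let $z_j'$ be the limit of the start
of the $j$th child from the right. Put $z_0:=y$ and $z_0':=y'$. By induction
and transitivity,
\[
(z_i,z_j)\in\rho_X\quad\text{and}\quad(z_j',z_i')\in\rho_X,
\qquad\text{for }i<j.
\]
Choose cluster points $z$ and $z'$ of the sequences $(z_j)$ and $(z_j')$. As
$\rho_X$ is closed, it contains $(y,z)$, $(z,z)$, $(z',z')$ and $(z',y')$.

Fix $i,j\ge1$ and $a\in A$. For almost all $F$, we have $a\in F$, and the part
of the chain between the first $i$ and the last $j$ children has value $\rho$.
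Hence $(z_i(a),z_j'(a))\in\rho$, and so $(z(a),z'(a))\in\rho$.

Now $C:=\{\,c\in M^d\mid(c,c)\in\rho\,\}$ is a subalgebra of $\MB^d$, and
$\theta:=\rho\cap C^2$ is a compatible quasi-order on it. We have
$z,z'\in C_X$, by Lemma~\ref{lem:rX}(4). So Lemma~\ref{lem:powers} gives
$(z,z')\in\theta_X\subseteq\rho_X$. By transitivity, $(y,y')\in\rho_X$.
\end{proof}

\begin{lemma}\label{lem:omit}
Let $x\in X^n$ and $b\in M^n\setminus x(A)$. Then there is a compatible
relation $r$ with $x\in r_X$ and $b\notin r$.
\end{lemma}
\begin{proof}
Let $\mathbb T$ be the structure on $M$ with all compatible relations of arity
at most~$k$ and, for each $c\in M$, a further symbol $U_c$ interpreted as
$\{c\}$. It has a near-unanimity polymorphism. For finite $F\subseteq A$,
define a structure $\mathbb Y_F$ on the finite set $X/{\sim_F}$. Interpret each
compatible relation $s$ as the image of $s_X$, and interpret $U_c$ as the set
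of classes of those $x_i$ with $b_i=c$.

Suppose there is a homomorphism $\mathbb Y_F\to\mathbb T$. It gives a
continuous map $\alpha\colon X\to M$ with $\alpha(x)=b$ that sends $s_X$ into
$s$ whenever $s$ has arity at most~$k$. By Facts~\ref{facts2}(1) and
Lemma~\ref{lem:rX}(2), the same holds in all arities. So $\alpha$ is a
morphism, by Lemma~\ref{lem:rX}(3). But then $\alpha\in A$ and $b\in x(A)$, a
contradiction.

By Facts~\ref{facts2}(2), there are a structure $\mathbb P$ of width at most
$w$ with no homomorphism to $\mathbb T$, and a homomorphism
$\phi\colon\mathbb P\to\mathbb Y_F$. Here $w$ does not depend on $F$. We may
assume that related tuples of $\mathbb P$ have no repeated entries: replace
repeats by new elements, attached by the equality relation of $\mathbb T$, and
increase $w$ by $k$.

We turn $\mathbb P$ into an $F$-chain in $X^{n+w}$ whose first $n$ coordinates
are always $x$. Assign to each element of $\mathbb P$ one of the last $w$
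coordinates, so that different elements of a bag get different coordinates.
Work through the bags in order. While $v$ is in the current bag, its coordinate
will hold a member of the class $\phi(v)$. For each bag, add the following
steps.
\begin{itemize}
\item For each new element $v$, load a member of $\phi(v)$ into its coordinate.
The relation for this step says that all other coordinates are unchanged.
\item For each tuple $\vec v$ in the bag that satisfies a compatible relation
symbol~$s$, change the corresponding entries within their $\sim_F$-classes to a
tuple in~$s_X$. Then add a step whose relation says that nothing changes and
that these coordinates satisfy $s$.
\item For each $v$ in the bag that satisfies $U_c$, choose $i$ with $b_i=c$ and
$x_i\in\phi(v)$, and change the entry of $v$ to $x_i$. Then add a step whose
relation says that nothing changes and that the coordinate of $v$ equals
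coordinate $i$.
\end{itemize}
This is an $F$-chain, by Lemma~\ref{lem:rX}(3),(4). Its value contains no pair
whose first $n$ coordinates are $b$, since the intermediate tuples for such a
pair would define a homomorphism $\mathbb P\to\mathbb T$.

Almost all of these chains have the same value $\rho$. By the Chain
Lemma~\ref{lem:chain}, some member of $\rho_X$ begins with $x$. Take $r$ to be
the projection of $\rho$ onto its first $n$ coordinates.
\end{proof}

\begin{lemma}\label{lem:suf}
We have $X=D(\A)$.
\end{lemma}
\begin{proof}
Let $s$ be a compatible relation and let $x\in X^n$ with $x(A)\subseteq s$.
Intersecting the relations supplied by Lemma~\ref{lem:omit}, we obtain
$r\subseteq s$ with $x\in r_X$. So $x\in s_X$. (If $s=M^n$, and in particular
if $n=0$, use Lemma~\ref{lem:rX}(3).) Thus $X$ is closed under all compatible
partial operations, and forms a closed substructure $\X'$ of $(\MT_\Omega)^A$.
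Each element of $A$ gives a morphism $\X'\to\MT_\Omega$, and each such morphism
is a morphism $\X\to\MT_2$. So the dual of $\X'$ is $\A$. Since $\MT_\Omega$
fully dualises $\MB$, every homomorphism $\A\to\MB$ is evaluation at a point
of~$X$.
\end{proof}

\section{The Quasi-order Theorem and its applications}\label{sec:thm}

\begin{qothm}\label{thm:qo}
Let $\MB$ be a finite algebra in a congruence-distributive variety, and assume
that $\MT_1$ fully dualises $\MB$. For every alter ego $\MT_2$ of $\MB$, the
following are equivalent\textup{:}
\begin{enumerate}
\item $\MT_2$ fully dualises $\MB$\textup{;}
\item $\MT_2$ satisfies \textup{(hm)}, \textup{(op)}, \textup{(ax)} and
\textup{(qo);}
\item $\MT_2$ fully dualises $\MB$ at the finite level and satisfies
\textup{(qo)}.
\end{enumerate}
In particular, \textup{(1)} and \textup{(3)} are equivalent for every finite
algebra with a near-unanimity term.
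\end{qothm}
\begin{proof}
Conditions (2) and (3) are equivalent by Facts~\ref{facts}(3), and (1) implies
(3) by Lemma~\ref{lem:nec}. Assume (3). By Facts~\ref{facts}(4),(5), the alter
ego $\MT_2$ dualises $\MB$, and $\MB$ has a near-unanimity term.
Lemma~\ref{lem:suf} shows that $\X=DE(\X)$ for all non-empty
$\X\in\IScP{\MT_2}$, and the empty structure is covered by the finite level.
The last assertion follows from Facts~\ref{facts}(5).
\end{proof}

\begin{corollary}\label{cor:filter}
Let $\MB$ be a finite algebra with a near-unanimity term.
\begin{enumerate}
\item The alter egos that fully dualise $\MB$ form a principal filter of
$\mathcal F_\MB$. In particular, there is a smallest one.
\item Every finite-level full duality based on $\MB$ is full if and only if
$\MT_\alpha$ satisfies \textup{(qo)}.
\item There is an algorithm that, given $\MT\in\mathcal F_\MB$ of finite type,
decides whether $\MT$ fully dualises $\MB$.
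\end{enumerate}
\end{corollary}
\begin{proof}
Condition (qo) says that the alter ego whose relations are the $\theta^*$ is a
structural reduct of $\MT_2$. So (1) and (2) follow from Facts~\ref{facts}(2).
For (3), note that the finitely many $n$-ary partial term functions of $\MT$
can be computed, and hence so can the $n$-ary members of $\ca\MT$.
\end{proof}

\begin{example}
Return to the three-element chain of Section~\ref{sec:three}. A fully dualising
alter ego must define the domain of $\sigma$, by (qo). It is operationally rich
at this relation and at $M$, so it has $\MT_\sigma$ as a structural reduct. We
recover the known fact that this algebra has only one full duality, although it
has a continuum of finite-level full dualities~\cite{DHP}.
\end{example}

\begin{example}
Assume that $\ISP\MB$ is an arithmetical variety or, more generally, that $\MB$
has a majority term and a Mal'cev term and $\ISP\MB$ contains all quotients of
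subalgebras of $\MB$. A compatible quasi-order $\theta$ on $\C\le\MB$ is then a
congruence, and is an intersection of kernels of maps $f_i\in D(\C)$. So
$\theta^*$ is defined by two copies of the hom-minimal relation
$\{\,(f_1(c),\dots,f_m(c))\mid c\in C\,\}$ and some equalities. Thus (hm)
implies (qo), and all finite-level full dualities lift. This includes the
quasi-primal case \cite[8.4]{DPW:new}.
\end{example}

\section{Proof of the Obstruction Theorem: The algebra}\label{sec:alg}

From now on, $\MB$ denotes one particular algebra. As in
Section~\ref{sec:three}, fullness will come down to producing a witness for a
pair of related points. The new feature is that information can be accumulated
along an approximate chain joining the points. An alter ego may demand such
information before it produces the witness, and it will be full if the demand
can always be met.

\subsection*{A complex}

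Fix a finite connected simplicial complex whose fundamental group has
unsolvable word problem; see \cite[Chapters 11--12]{Rotman}. Let $\Sigma$ be
its vertex set, with some linear order, and fix $o\in\Sigma$. We call the
members of $\Sigma$ \emph{letters}; there are at least three. Two letters are
\emph{adjacent} if they are equal or span a simplex. A \emph{walk} is a finite
sequence of letters in which consecutive terms are adjacent. After sufficiently
many barycentric subdivisions, each closed walk of at most four steps lies in
the open star of an original vertex. So we may assume that all such walks are
null-homotopic.

The null-homotopic closed walks at $o$ form a recursively enumerable set that
is not recursive. So its complement is not recursively enumerable.

\subsection*{A group action}

Let $\Lambda$ be the set of two-element subsets of $\Sigma$. Let
$G:=(\mathbb Z_2)^\Lambda$, and let $\one\in G$ be the all-ones vector. For
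$i\in\Sigma$, put
\[
H_i:=\{\,g\in G\mid g(\lambda)=0\text{ whenever }i\in\lambda\,\}
\quad\text{and}\quad B_i:=G/H_i.
\]
The subgroups $H_i$ are pairwise incomparable, their sum is $G$, their
intersection is $0$, and $\one\notin H_i+H_j$ for all $i,j$. The group $G$ acts
by translation on the disjoint union $B$ of the sets $B_i$, and $\one$ has no
fixed point. An element $b\in B_i$ has \emph{letter}~$i$, and $b(\lambda)$ is
well defined whenever $i\in\lambda$.

For all $i,j$, choose $\lambda_{ij}\in\Lambda$ containing $i$ and $j$. Define
$u\colon B^2\to\mathbb Z_2$ by
\[
u(b,b'):=b(\lambda_{ij})+b'(\lambda_{ij}),\qquad
\text{for }b\in B_i\text{ and }b'\in B_j.
\]
Then $u$ is constant on the orbits of the diagonal action of $G$, and adding
$\one$ to either argument changes its value.

Let $\sigma_i\in G$ take the value $1$ exactly at those $\{i,j\}$ for which
$j>i$ and $j$ is not adjacent to $i$. Define $\sigma\colon B\to B$ by
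$\sigma b:=b+\sigma_i$, for $b\in B_i$. Comparing $\sigma_i$ and $\sigma_j$ at
$\{i,j\}$ gives:
\begin{enumerate}
\item[(S)] If the letters of $b$ and $b'$ are adjacent, then
$(\sigma b,\sigma b')$ is in the $G$-orbit of $(b,b')$. Otherwise,
$u(\sigma b,\sigma b')\ne u(b,b')$.
\end{enumerate}

For $k\in\{1,2,3,4\}$, define a subgroup $L_k\le G$ and relations
$\mu_k\subseteq\nu_k\subseteq B^2$ as follows.
\[
\begin{array}{c|c|c|c}
k&L_k&\mu_k&\nu_k\\\hline
1&\{0,\one\}&\{\,(b,b+l)\mid b\in B,\ l\in L_1\,\}&\mu_1\\
2&\{0\}&\{\,(b,\sigma b)\mid b\in B\,\}&\mu_2\\
3&G&\text{pairs with adjacent letters}&B^2\\
4&G&B_o\times B_o&B^2
\end{array}
\]
Both relations are invariant under
$G_k:=\{\,(g,g+l)\mid g\in G,\ l\in L_k\,\}$. We also have:
\begin{enumerate}
\item[(T)] Let $g\in G$, and let $(b_j,b_j')$ be a family of pairs such that
$(b_j,b_j')$ and $(b_j,b_j'+g)$ lie in $\nu_k$. Then there is $l\in L_k$ with
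$b_j'+g=b_j'+l$ for all~$j$.
\end{enumerate}
This is clear for $k\ne1$. For $k=1$, each $b_j'$ is fixed by $g$ or by
$g+\one$. The two cases cannot both occur, since $\one$ is not in the sum of
two stabilisers.

\subsection*{The algebra}

Let $T:=\{0,1\}\cup(\{1,2,3,4\}\times\{0,1\}^2)$. Declare every pair in $T^2$
to be a $k$-edge, except for the pairs of the form $((k,1,*),(k,*,1))$. Put
\[
N:=B\times B\times T,
\]
with $G$ acting on the first two coordinates. The set $N_k$ of \emph{$k$-edges}
of $N$ consists of the pairs that lie in $\mu_k$ in the first coordinate, lie
in $\nu_k$ in the second, and are $k$-edges in the third. It is invariant under
$G_k$. Superscripts $1$, $2$ and $3$ will denote the coordinates of $N$.

Consider the six-sorted algebra with sorts $\{0,1\},N,N_1,\dots,N_4$ and these
operations:
\begin{itemize}
\item the Boolean algebra operations on $\{0,1\}$;
\item the two projections $N_k\to N$, for each $k$;
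\item the map $(c,n)\mapsto n+cg$ from $\{0,1\}\times N$ to $N$, for each
$g\in G$;
\item the map $(c,e)\mapsto e+cg$ from $\{0,1\}\times N_k$ to $N_k$, for each
$g\in G_k$.
\end{itemize}
Let $\MB$ be the associated one-sorted algebra. Its underlying set is the
product of the six sorts. It has a $6$-ary operation that takes its $i$th
component from its $i$th argument. For each operation listed above, it has an
operation that applies it to the appropriate components of its arguments, and
copies the other five components from one extra argument. Because of the
$6$-ary operation, each non-empty subalgebra of a power of $\MB$ is the product
of its six sorts, and homomorphisms act sort by sort. So we can work with
six-sorted algebras, all of whose sorts are non-empty.

Each $\A\in\CA$ therefore consists of a Boolean algebra, with Stone space $P$
say, a set $S$ of \emph{vertices}, and four sets of \emph{$k$-edges}, which we
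view as subsets of $S^2$. The group of continuous maps $\phi\colon P\to G$ acts
on $S$, and \emph{orbit} in $S$ refers to this action. Likewise, continuous
maps $P\to G_k$ act on the $k$-edges. A homomorphism $x\in D(\A)$ amounts to a
point $\beta x\in P$, called its \emph{base}, together with an edge-preserving
map $x=(x^1,x^2,x^3)\colon S\to N$ such that
\[
x(s+\phi)=x(s)+\phi(\beta x).
\]
The map $\beta$ is continuous. It maps every closed subset of $D(\A)$ that
separates the points of $A$ onto $P$. For a compatible relation $r$, each point
of $P$ is the base of a projection.

We use two ways of making homomorphisms. If $w\colon S\to T$ preserves edges
and is constant on orbits, then $x[w]:=(x^1,x^2,w)$ is a homomorphism with base
$\beta x$. For unions of orbits $U$ and $V$, we can take $w$ to be the
characteristic function $\chi_U$, or to be $(k,\chi_U,\chi_V)$ provided there
is no $k$-edge from $U$ to $V$. If $\beta x=\beta y$, then the \emph{link}
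\[
x*y:=(x^1,y^1,0)
\]
is a homomorphism with this base.

\begin{lemma}\label{lem:patch}
Let $X\subseteq D(\A)$ be closed, and let $x\mapsto Z_x\subseteq G$ be locally
constant on $X$. Then either there is a continuous $\phi\colon P\to G$ with
$\phi(\beta x)\in Z_x$ for all $x\in X$, or there are at most $|G|$ members of
$X$, with a common base, whose sets $Z_x$ have empty intersection.
\end{lemma}
\begin{proof}
For each $g\in G$, the set $P\setminus\beta(\{\,x\mid g\notin Z_x\,\})$ is
open. If these sets cover~$P$, refine them to a clopen partition to obtain
$\phi$. Otherwise, take a point $p$ that is not covered and choose, for each
$g$, some $x$ with base $p$ and $g\notin Z_x$.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $s,s'$ be vertices of $\A\in\CA$. If $(x(s),x(s'))\in N_k$ for all
$x\in D(\A)$, then $(s,s')$ is a $k$-edge.
\end{lemma}
\begin{proof}
We may assume that $\A$ is non-trivial. Let $U$ and $V$ be the orbits of $s$
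and~$s'$. There is a $k$-edge from $U$ to $V$, since otherwise
$x[(k,\chi_U,\chi_V)]$ would contradict the hypothesis. So $(s,s'+\phi)$ is a
$k$-edge, for some $\phi$. For $x\in D(\A)$, put
\[
Z_x:=\{\,l\in L_k\mid x(s')+\phi(\beta x)=x(s')+l\,\}.
\]
By (T), the sets $Z_x$ with a given base have a common member.
Lemma~\ref{lem:patch} gives a continuous $\psi\colon P\to L_k$ with
$s'+\phi=s'+\psi$. Acting on the edge $(s,s'+\psi)$ by $(0,\psi)$ gives
$(s,s')$.
\end{proof}

\section{Proof of the Obstruction Theorem: Full dualities}\label{sec:full}

Call a compatible relation $r$ \emph{edge-closed} if every pair of vertices of
$r$ that is a $k$-edge in each coordinate is a $k$-edge of $r$. Adding all such
pairs to an arbitrary compatible relation gives its \emph{edge-closure}, which
is again compatible.

Given a tuple $z\in D(\A)^n$, join $i$ and $j$ if $z_i^a=z_j^b$ for some
$a,b\in\{1,2\}$. Call $z$ \emph{tethered} if any two entries with the same
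base are connected by a path in this graph. A compatible relation is tethered
if its tuple of projections is.

Put $m_0:=|B|^{|\Sigma|}|N|$ and $n_0:=6m_0^2$, and note that $|G|\le m_0$. Let
$\CR_0$ be the set of tethered, edge-closed relations of arities
$1,\dots,2n_0$. For a set $\CR$ of compatible relations, let $\MT(\CR)$ be the
alter ego that carries all compatible partial operations with domain in $\CR$.

In the next three lemmas, we fix $\CR\supseteq\CR_0$ and
$\X\in\IScP{\MT(\CR)}$, and put $\A:=E(\X)$. For $x,y\in X$, write $x\approx y$
if $\beta x=\beta y$ and $x*y\in X$. Call $\X$ \emph{linked} if
$\beta x=\beta y$ implies $x\approx y$. Say that a tuple $z\in X^n$
\emph{determines} $y\in D(\A)$ if $y$ has the same base as some $z_j$ and, for
all $s,s'\in S$ and all $k$,
\begin{enumerate}
\item[(i)] $z(s)=z(s')$ implies $y(s)=y(s')$, and
\item[(ii)] $(z_j(s),z_j(s'))\in N_k$ for all $j$ implies
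$(y(s),y(s'))\in N_k$.
\end{enumerate}

\begin{lemma}\label{lem:det}
Assume that $z\in X^n$ determines $y$. Then $y\in X$ if $z$ is tethered and
$n\le2n_0$, or if $\X$ is linked and $n\le n_0$. Moreover, $\approx$ is an
equivalence relation.
\end{lemma}
\begin{proof}
In the first case, the edge-closure $r$ of $z(A)$ belongs to $\CR_0$, and
$y=h\circ z$ for some $h\in D(r)$. In the second case, we can make $z$ tethered
by appending fewer than $n$ links. Finally, the links $x*x$, $y*x$ and $x*y'$
are determined by the tethered tuples $(x)$, $(y,x*y)$ and $(x*y,y*y')$,
respectively.
\end{proof}

\begin{lemma}\label{lem:morph}\
\begin{enumerate}
\item If $s,s'\in S$ and $(x(s),x(s'))\in N_k$ for all $x\in X$, then $(s,s')$
is a $k$-edge.
\item If a clopen set $U\subseteq X$ is a union of $\approx$-classes, then $U$
does not separate two points with the same base.
\end{enumerate}
\end{lemma}
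\begin{proof}
Each sort of $\A=E(\X)$ consists of the continuous maps from $X$ to that sort
of $\MB$ that preserve the corresponding components of the partial operations.
To check preservation, consider $r\in\CR$ and $z\in X^n$ with
$z(A)\subseteq r$. Then $h\circ z\in X$ for all $h\in D(r)$.

In (1), Lemma~\ref{lem:edge} applied to $r$ shows that $(z(s),z(s'))$ is a
$k$-edge of~$r$. Each $h\in D(r)$ sends it to $(hz(s),hz(s'))$. So the map
$x\mapsto(x(s),x(s'))$ is a $k$-edge of~$\A$.

In (2), if $h,h'\in D(r)$ have the same base, then $h*h'\in D(r)$ and so
$h\circ z\approx h'\circ z$. Thus $\chi_U(h\circ z)$ depends only on
$\beta h$. It follows that $\chi_U(z)$ lies in the Boolean sort of $r$ and that
$h(\chi_U(z))=\chi_U(h\circ z)$. So $\chi_U$ belongs to the Boolean sort of
$\A$, as required.
\end{proof}

\begin{lemma}\label{lem:linked}
If $\X$ is linked, then $X=D(\A)$.
\end{lemma}
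\begin{proof}
Let $y\in D(\A)$, put $p:=\beta y$, and choose $x\in X$ with base $p$. We use
Lemma~\ref{lem:det} repeatedly.

\emph{Step 1: $x[\chi_U]\in X$ for every union of orbits $U$.}
The unions of orbits with this property form a Boolean algebra that is closed
under pointwise limits. So it is enough to separate vertices $s$ and $s'$ in
different orbits. Apply Lemma~\ref{lem:patch} to the sets
$Z_z:=\{\,g\mid z(s)+g=z(s')\,\}$. The first alternative would give
$s+\phi=s'$. So there is a tuple $z$ of at most $|G|$ members of $X$, with a
common base, such that $z(s')\notin z(s)+G$. The set
$U:=\{\,t\mid z(t)\in z(s)+G\,\}$ is a union of orbits that separates $s$ from
$s'$, and $(x,z)$ determines $x[\chi_U]$.

\emph{Step 2: $x[(k,\chi_U,\chi_V)]\in X$ for all unions of orbits $U,V$ with
no $k$-edge from $U$ to $V$.}
If $U$ or $V$ is empty, this follows from Step~1. Next, let $U$ and $V$ be the
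orbits of $s$ and $s'$. Apply Lemma~\ref{lem:patch} to the sets
$Z_z:=\{\,g\mid(z(s),z(s')+g)\in N_k\,\}$. The first alternative is excluded by
Lemma~\ref{lem:morph}(1). The second gives a tuple $z$ of at most $|G|$ members
of $X$ that sends no pair in $U\times V$ to a coordinatewise $k$-edge. So
$(z,x[\chi_U],x[\chi_V])$ determines the required map. In general, the maps for
$(U,V)$ and $(U',V)$ determine the map for $(U\cup U',V)$, and similarly in the
second argument. Now take finite unions and then limits.

\emph{Step 3: there are $x_i\in X$ with base $p$, for $i\in\Sigma$, such that
any $g\in G$ fixing all $x_i^2(s)$ also fixes $y(s)$.}
Let $X_p$ be the set of members of $X$ with base $p$. Given $z,z'\in X_p$,
define $b(s):=z^2(s)$ if this has letter $i$, and $b(s):=(z')^2(s)$ otherwise.
The relations $\nu_1$ and $\nu_2$ preserve letters, while $\nu_3=\nu_4=B^2$. So
$(z^1,b,0)$ is a homomorphism determined by $(z,z')$, and belongs to $X_p$. By
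compactness, there is $x_i\in X_p$ such that $x_i^2(s)$ has letter $i$ whenever
$z^2(s)$ has letter $i$ for some $z\in X_p$.

Assume that $g$ fixes all $x_i^2(s)$. Then $g$ fixes $z^2(s)$ for each
$z\in X_p$. As $z*z\in X_p$, it also fixes $z^1(s)$, and hence $z(s)$. By
compactness, there is a clopen neighbourhood $c$ of $p$ such that $g$ fixes
$z(s)$ for all $z\in X$ with base in $c$. So $s+cg=s$, and therefore $g$ fixes
$y(s)$.

\emph{Step 4: $y\in X$.}
Define $v\colon S\to B^\Sigma\times N$ by $v(s):=((x_i^2(s))_i,y(s))$. The
inverse images of the $G$-orbits partition $S$ into at most $m_0$ \emph{cells},
each a union of orbits. Let $z$ list the maps $x_i$, together with the maps
from Steps 1 and~2 for which $U$ and $V$ are cells. This tuple has length at
most $n_0$. We check that it determines $y$.

If $z(s)=z(s')$, then $v(s')=v(s)+g$ for some $g$ that fixes all $x_i^2(s)$. So
$y(s')=y(s)$, by Step~3. Now assume that $(z(s),z(s'))$ is a $k$-edge in every
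coordinate. Then there is a $k$-edge $(t,t')$ from the cell of $s$ to the cell
of $s'$. Translating it, we may assume that $v(s)=v(t)$ and $v(s')=v(t')+g$.
By~(T), there is $l\in L_k$ such that $g+l$ fixes all $x_i^2(t')$, and hence
fixes $y(t')$. So $(y(s),y(s'))=(y(t),y(t')+l)\in N_k$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $\CR\supseteq\CR_0$. Then $\MT(\CR)$ dualises $\MB$, and fully dualises
$\MB$ at the finite level. If every member of $\IScP{\MT(\CR)}$ is linked, then
$\MT(\CR)$ fully dualises $\MB$.
\end{lemma}
\begin{proof}
Finite structures are linked, by Lemma~\ref{lem:morph}(2). So, by
Lemma~\ref{lem:linked}, we only have to prove that $\MT(\CR)$ dualises $\MB$.

Let $\A_0\in\CA$, and put $\X:=D(\A_0)$ and $\A:=E(\X)$. Then $\A_0\le\A$ and
$X\subseteq D(\A)$, and members of $X$ are determined by their restrictions to
$A_0$. If $X$ is empty, both algebras are trivial, so assume it is not.

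Let $x,y\in X$ have the same base on $\A_0$, and let $z\in X$ be their link
on~$\A_0$. The edge-closure of $(x,y,z)(A_0)$ lies in $\CR_0$. It is therefore
preserved by all morphisms, and so contains $(x,y,z)(A)$. Hence $x$ and $y$
have the same base on~$\A$, and $z$ is their link on $\A$. This shows that $\X$
is linked, so $X=D(\A)$. It also shows that the Boolean sort of $\A_0$
separates the points of the Stone space for~$\A$. So the two Boolean sorts are
equal.

The vertex set $S_0$ of $\A_0$ is now a union of orbits in $S$. For $x\in X$,
the homomorphisms $x[\chi_{S_0}]$ and $x[\chi_S]$ belong to $X$ and agree on
$A_0$. So $S_0=S$. Finally, the two algebras have the same edges, by
Lemma~\ref{lem:edge} applied to~$\A_0$.
\end{proof}

We now describe the demands that an alter ego can make before producing a link.

\begin{definition}
A \emph{test} $Q$ consists of a number $d\ge1$ and non-empty sets
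\[
Q_k\subseteq\mu_k\times\mu_k\times\{0,1\}^d\times\{0,1\}^d\qquad(1\le k\le4),
\]
with $Q_k$ invariant under the simultaneous action of $G_k$ on the first two
factors. The \emph{trace} of a word $a=(a_0,\dots,a_n)\in B^{n+1}$ is the
sequence of $G$-orbits of the pairs $(a_{j-1},a_j)$. The test is
\emph{solvable} if, for each $n\ge1$, there is a map
$\omega\colon B^{n+1}\to\{0,1\}^d$, depending only on the trace, such that
\[
\bigl((a_0,a_0'),(a_n,a_n'),\omega(a),\omega(a')\bigr)\in Q_k
\]
whenever $(a_j,a_j')\in\mu_k$ for all $j$.

Define $r_Q\le\MB^{d+1}$ as follows. Its Boolean sort is the diagonal. Its
vertices are the tuples
\[
v=\bigl((b,\bar b,c_1),\dots,(b,\bar b,c_d),n\bigr),\qquad
\text{with }b,\bar b\in B,\ c\in\{0,1\}^d,\ n\in N.
\]
A pair $(v,v')$ is a $k$-edge if it is one in every coordinate and
\[
\bigl((b,b'),(n^1,(n')^1),c,c'\bigr)\in Q_k.
\]
Put $\MT_Q:=\MT(\CR_0\cup\{r_Q\})$. This alter ego has finite type, and can be
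computed from~$Q$.
\end{definition}

\begin{lemma}\label{lem:solvable}
If $Q$ is solvable, then $\MT_Q$ fully dualises $\MB$.
\end{lemma}
\begin{proof}
Let $\X\in\IScP{\MT_Q}$ and $\A:=E(\X)$, and let $x,y\in X$ have the same base.
By Lemma~\ref{lem:finite}, it is enough to show that $x\approx y$.

Let $W$ be the closed set of all $w\colon S\to\{0,1\}$ with $x[w]\in X$. If
$\kappa\colon N^2\to\{0,1\}$ depends only on the $G$-orbits of its two
arguments, then
\[
(n_1,n_2,n_3)\mapsto(n_1^1,n_1^2,\kappa(n_2,n_3))
\]
gives a homomorphism $\MB^3\to\MB$, with the base of the first projection.
Since $M^3\in\CR_0$, it follows that $W$ is closed under the Boolean operations
and contains every function of the $G$-orbit of $z(s)$, for each $z\in X$.
Hence $W$ contains every function of the separate $G$-orbits of
$z_1(s),\dots,z_n(s)$, for all $z_1,\dots,z_n\in X$.

Let $F\subseteq S$ be finite, and let $\sim_F$ denote agreement on $F$. The
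join of the equivalence relations $\approx$ and $\sim_F$ has clopen classes. So
Lemma~\ref{lem:morph}(2) gives a sequence
\[
x=x_0\sim_Fx_1'\approx x_1\sim_Fx_2'\approx x_2\sim_F\dots
\sim_Fx_n'\approx x_n=y
\]
in $X$, with $n\ge1$. Regard the solution $\omega$ for this $n$ as a function
of traces, and extend it arbitrarily to all sequences of $n$ orbits. Let
$w_F(s)$ be its value at the orbits of the pairs $((x_j')^1(s),x_j^1(s))$.
Since the links $x_j'*x_j$ are in $X$, we have $w_F\in W^d$. For $s\in F$, we
have $w_F(s)=\omega(x_0^1(s),\dots,x_n^1(s))$. Therefore $w=w_F$ satisfies
\begin{equation}\label{eq:test}
\bigl((x^1(s),x^1(s')),(y^1(s),y^1(s')),w(s),w(s')\bigr)\in Q_k
\end{equation}
for all $k$ and all $k$-edges $(s,s')$ within $F$. By compactness, some
$w\in W^d$ satisfies \eqref{eq:test} for all edges. Then
$(x[w_1],\dots,x[w_d],y)$ maps $A$ into $r_Q$. Applying the partial operation
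$\pi_1*\pi_{d+1}\in D(r_Q)$ gives $x*y\in X$.
\end{proof}

\section{The Obstruction Theorem}\label{sec:obs}

A single closed set will witness all our failures of fullness. Identify $b\in B$
with $(b,b,0)\in N$. Let $\C\le\MB$ have these vertices and all edges between
them, and let $\theta$ be the congruence on $\C$ that relates elements with the
same Boolean component. Then $\A_\theta$ has a two-element Boolean sort. Its
vertices are the continuous maps $s\colon K\to B$, and its $k$-edges are the
pairs that lie pointwise in~$\mu_k$.

Binary expansion maps $K$ onto $[0,1]$, and the non-trivial fibres are the
gaps. Write $s|_t$ for the restriction of $s$ to the fibre over $t\in[0,1]$.
The \emph{trace} of $s$ assigns to each gap $\gamma$ the $G$-orbit of
$(s(\gamma^-),s(\gamma^+))$. A $G$-equivariant map $x$ from the vertices of
$\A_\theta$ to $B$ or $N$ is \emph{located at $t$} if $x(s)$ depends only on
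$s|_t$ and the trace of $s$. Let $X_*$ be the set of members of $D(\A_\theta)$
that are located at some point.

\begin{lemma}\label{lem:twist}
For each non-empty open interval $J\subseteq(0,1)$, there are vertices $s,s'$
with the same trace such that $s'=s$ to the left of $J$ and $s'=s+\one$ to the
right of $J$. Consequently, no map has two locations.
\end{lemma}
\begin{proof}
Write $\one=g_1+\dots+g_m$, where $g_j$ fixes some $b_j\in B$. Choose $m-1$
gaps over $J$. On the resulting intervals, let $s$ take the values $b_j$, and
let $s'$ take the values $b_j+g_1+\dots+g_j$. At the $j$th chosen gap, the two
pairs of values differ by $g_1+\dots+g_j$, since $g_{j+1}$ fixes $b_{j+1}$. So
the traces agree.

If $x$ were located at both $t$ and $t'$, with $t<t'$, then taking $J=(t,t')$
would give $x(s)=x(s')=x(s+\one)=x(s)+\one$. But $\one$ has no fixed point.
\end{proof}

\begin{lemma}\label{lem:star}\
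\begin{enumerate}
\item If $X_*$ is closed under the partial operations of an alter ego $\MT$,
then $\MT$ does not fully dualise $\MB$.
\item Let $z\in X_*^n$ map $A_\theta$ into a compatible relation $r$. Assume
that $z_i$ and $z_j$ have the same location whenever $\pi_i,\pi_j\in D(r)$ have
the same base. Then $h\circ z\in X_*$ for all $h\in D(r)$.
\item The set $X_*$ is closed under the partial operations of $\MT(\CR_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): For vertices $s$ and $s'$, the set $\{\,t\mid s|_t=s'|_t\,\}$ is open. So
the set of pairs $(x,t)$ with $x$ located at $t$ is closed in
$D(\A_\theta)\times[0,1]$. Hence $X_*$ is closed. It contains all the maps
$h\circ e_\gamma$. It omits the homomorphism
$s\mapsto(s(\min K),s(\max K),0)$, whose first two coordinates have different
locations. Now use the Cantor Lemma~\ref{lem:cantor}.

(2): Let $t$ be the common location of those $z_j$ with
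$\beta\pi_j=\beta h$. Let $s$ and $s'$ have the same trace, with $s|_t=s'|_t$.
For each $t'\in[0,1]$, there is $g\in G$ with $s'|_{t'}=(s+g)|_{t'}$. This is
immediate if the fibre is a gap, and otherwise follows by using a nearby gap.
Choose one such $g$ for each $t'$, with $g=0$ for $t'=t$. If $z_j$ is located
at $t'$, then $z_j(s')=z_j(s)+g$. So $z(s')=z(s)+\phi$ in $r$, for some $\phi$
with $\phi(\beta h)=0$. Hence $hz(s')=hz(s)$, and $h\circ z$ is located at $t$.

(3): If $z_i^a=z_j^b$, then $z_i$ and $z_j$ have the same location, by
Lemma~\ref{lem:twist}. So (2) applies whenever $r$ is tethered.
\end{proof}

\begin{obthm}\label{thm:obs}
There is a finite algebra $\MB$, of finite signature, with the following
properties.
\begin{enumerate}
\item There are alter egos $\MT_1$ and $\MT_2$ of finite type that fully
dualise $\MB$, such that no common structural reduct of $\MT_1$ and $\MT_2$
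fully dualises $\MB$.
\item There is a computable family of alter egos $\MT^v$ of finite type, each
dualising $\MB$ and fully dualising $\MB$ at the finite level, such that
\[
\{\,v\mid\MT^v\text{ fully dualises }\MB\,\}
\]
is not recursively enumerable.
\end{enumerate}
\end{obthm}

\begin{proof}[Proof of \textup{(1)}]
Let $\MB$ be the algebra of Section~\ref{sec:alg}. Let $\ell\le\MB^2$ have the
diagonal as its Boolean sort, and have all vertices and edges of $\MB^2$. Put
$\MT_1:=\MT(\CR_0\cup\{\ell\})$. The operation $\pi_1*\pi_2\in D(\ell)$
produces every link. So $\MT_1$ fully dualises $\MB$, by
Lemma~\ref{lem:finite}.

Every relation in $\ca{\MT_1}$ is edge-closed. Indeed, the domains of the basic
operations are edge-closed. Since an edge is determined by its ends, the
property is preserved by intersections, and by inverse images and equalisers
under homomorphisms with edge-closed domains, whenever the result is non-empty.

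For $e=(b,b')\in\mu_1$, let $f(e):=0$ if $b'=b$, and $f(e):=1$ if $b'=b+\one$.
Define a test $Q$ with $d=1$ by
\[
(e,e',c,c')\in Q_1\iff c+c'=f(e)+f(e')\pmod2,
\]
with no restriction in $Q_2$, $Q_3$ or $Q_4$. This test is solved by
$\omega(a):=\sum_ju(a_{j-1},a_j)$, because the sum $\omega(a)+\omega(a')$
telescopes. So $\MT_2:=\MT_Q$ fully dualises $\MB$, by
Lemma~\ref{lem:solvable}.

Let $h$ be a partial operation of a common structural reduct. Its domain $r$ is
edge-closed, and $h$ is the restriction of a term $\tau$ of $\MT_2$. Let
$z\in X_*^n$ map $A_\theta$ into $r$. By Lemma~\ref{lem:star}(1), it is enough
to prove that $h\circ z\in X_*$. Each subterm $\tau'$ of $\tau$ gives a member
of $D(r)$, and we show by induction that $\tau'\circ z\in X_*$.

Operations with domain in $\CR_0$ are handled by Lemma~\ref{lem:star}(3). So
consider an operation with domain $r_Q$, applied to subterms $\tau_1$ and
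$\tau_2$. Then $(\tau_1,\tau_2)$ maps $r$ into $r_Q$, and
$x:=\tau_1\circ z$ and $y:=\tau_2\circ z$ belong to $X_*$. By
Lemma~\ref{lem:star}(2), we need only show that $x$ and $y$ have the same
location.

Suppose not. Choose an interval $J$ between their locations that contains the
location of no $z_j$, and take $s$ and $s'$ from Lemma~\ref{lem:twist}. For each
$j$, either $z_j(s')=z_j(s)$ or $z_j(s')=z_j(s)+\one$. Both $(s,s)$ and
$(s,s+\one)$ are $1$-edges, so $(z(s),z(s'))$ is a $1$-edge in every
coordinate. As $r$ is edge-closed, this pair is a $1$-edge of $r$. Its image
under $(\tau_1,\tau_2)$ is then a $1$-edge of $r_Q$. But $x^3(s)=x^3(s')$,
while exactly one of $f(x^1(s),x^1(s'))$ and $f(y^1(s),y^1(s'))$ equals $1$.
This contradicts the definition of $Q_1$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Let $v=(v_0,\dots,v_m)$ be a closed walk at $o$, with $m\ge1$. We define a test
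$Q$ with $d=m+2$. Write members of $\{0,1\}^d$ as $c=(c_*,c_0,\dots,c_m)$. The
bit $c_*$ will report that a word does not spell a walk. The conditions for
$(e,e',c,c')$ to lie in $Q_k$ are as follows.
\begin{enumerate}
\item[$Q_1$:] There is no restriction.
\item[$Q_2$:] If $c=c'$, then $c_*=0$.
\item[$Q_3$:] Assume that $c_*=c_*'=0$ and that $e$ has letters $(o,o)$. For
all $i$ and $j$ such that $j\in\{i,i+1\}$ and $e'$ has letters $(v_i,v_j)$, we
have $c_i\le c_j'$.
\item[$Q_4$:] If $c_*=0$, then $c_0=1$ and $c_m=0$.
\end{enumerate}
These sets are non-empty. They involve only the letters of $e$ and $e'$, so
they form a test. Put $\MT^v:=\MT_Q$. By Lemma~\ref{lem:finite} and the choice
of the complex, it is enough to prove that $\MT^v$ fully dualises $\MB$ if and
only if $v$ is not null-homotopic.

First assume that $v$ is not null-homotopic. We define a solution
$\omega(a)=c$. If the letters of $a$ form a walk, let $c_*:=0$, and let
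$c_i:=1$ exactly when this walk goes from $o$ to $v_i$ and is homotopic to
$(v_0,\dots,v_i)$ with its ends fixed. Otherwise, let $c_*:=1$, let
$c_0:=u(a_{j-1},a_j)$ for the first pair with non-adjacent letters, and let the
other bits be $0$. This depends only on the trace. Condition $Q_2$ holds
by~(S). Condition $Q_3$ holds because two pointwise adjacent walks form a
ladder of closed walks of four steps, each of which is null-homotopic.
Condition $Q_4$ holds because $v$ is not null-homotopic. So $\MT^v$ fully
dualises $\MB$, by Lemma~\ref{lem:solvable}.

Now assume that $v$ is null-homotopic. Then there are walks $p_0,\dots,p_l$,
with $l\ge m$, all starting at $o$ and having the same number $n$ of steps,
such that
\begin{itemize}
\item $p_0$ and $p_l$ are constant,
\item $p_i$ ends at $v_{\min(i,m)}$, and
\item $p_i$ and $p_{i+1}$ are pointwise adjacent.
\end{itemize}
Indeed, for $i\le m$, take $(v_0,\dots,v_i)$ padded by repeating its last
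letter. Then follow a contraction of $v$ in the edge-path group. With enough
padding, this can be carried out using the moves
$(i,j,j')\leftrightarrow(i,i,j')$, where $\{i,j,j'\}$ spans a simplex. (The
case $j=j'$ moves the padding.) Each move changes one entry to an adjacent
letter.

We show that $X_*$ is closed under the operations with domain $r_Q$; then
$\MT^v$ does not fully dualise $\MB$, by Lemma~\ref{lem:star}(1),(3). Let
$(x_1,\dots,x_d,y)\in X_*^{d+1}$ map $A_\theta$ into $r_Q$. The maps $x_j$
share their first coordinate $x^1$, so they have a common location $t$. Put
$w:=(x_1^3,\dots,x_d^3)$. Then \eqref{eq:test} holds for all edges. By
Lemma~\ref{lem:star}(2), it is enough to show that $y$ is located at $t$.

Suppose that $y$ is located at $t'\ne t$. Choose $n$ gaps strictly between $t$
and~$t'$. Let $s_i$ be a vertex that is constant on each resulting interval and
whose letters, read in the direction from $t$ to $t'$, spell $p_i$. Every
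$g\in H_o$ fixes $s_i|_t$, and so fixes $x^1(s_i)$. As the stabilisers are
incomparable, $x^1(s_i)$ has letter $o$. Similarly, $y^1(s_i)$ has letter
$v_{\min(i,m)}$.

By (S), the vertex $\sigma s_i$ has the same trace as $s_i+\sigma_o$, and the
two agree over $t$. So $w(\sigma s_i)=w(s_i+\sigma_o)=w(s_i)$. Since
$(s_i,\sigma s_i)$ is a $2$-edge, condition $Q_2$ gives $w(s_i)_*=0$ for all
$i$. The $4$-edge $(s_0,s_0)$ now gives $w(s_0)_0=1$. By induction, the
$3$-edges $(s_i,s_{i+1})$ give $w(s_i)_{\min(i,m)}=1$ for all $i$. In
particular, $w(s_l)_m=1$. This contradicts $Q_4$ at the $4$-edge $(s_l,s_l)$.
\end{proof}

\begin{remark}
By Facts~\ref{facts}(2),(3), the meet of $\MT_1$ and $\MT_2$, and all the alter
egos $\MT^v$, satisfy (hm), (op) and (ax) relative to $\MT_1$. So, for this
algebra, full duality cannot be characterised by adding to these conditions the
definability of any fixed set of relations, finite or infinite. Nor can it be
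characterised by adding a recursively enumerable condition. We do not know how
far a criterion like that of Theorem~\ref{thm:qo} extends beyond congruence
distributivity. In particular, we leave open whether every fully dualisable
algebra in a congruence-modular variety has a smallest full duality.
\end{remark}

\end{document}
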